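\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{\textbf{Spread options with stochastic interest rates:\\ exact prices for one-factor term structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We price European spread options of arbitrary strike when the short rate is driven by a one-factor diffusion correlated with both assets. The price is Margrabe's exchange option value minus an explicit contour integral, built from iterated integrals of the coefficients of the rate model. No Gaussian or affine structure is needed. For the correlated CIR model we express the solution through a biconfluent Heun function, whether or not the Feller condition holds. When the correlation matrix is nonsingular, we also obtain a finite formula with a proved error bound. It reaches accuracy $\varepsilon$ in $O(\log^6(1/\varepsilon))$ operations for the CIR model, and in a power of $\log(1/\varepsilon)$ operations for the Black--Karasinski and Dothan models and for a range of CKLS models. Cash dividends are also discussed.
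\end{abstract}

\section{Introduction}

A spread option pays the amount by which the difference of two asset prices exceeds a strike $K$. A refinery or a power plant is an option of this kind, with $K$ standing for the cost of turning one commodity into the other. Such positions can last for many years, over which the interest rate is far from constant and moves together with the assets. When $K=0$ the contract is an exchange option.

The exchange option was valued by Margrabe \cite{marg} for a constant rate. Liu and Wang \cite{lw} allowed a general one-factor short rate, correlated with both assets. They gave a formula for $K=0$ and proposed it as a control variate for simulating the case $K\neq0$. In fact Margrabe's formula holds unchanged for every rate process, as follows from the change of numeraire of Geman, El Karoui and Rochet \cite{ger}. The rate model matters only when $K\ne0$.

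For nonzero strike and lognormal prices, which include the case of Gaussian rates, there are accurate approximations \cite{kirk,cd,bs} and quadrature methods \cite{choi}. The lower bound of Caldana and Fusai \cite{cf} and the exact Fourier formula of Hurd and Zhou \cite{hz} go further, but require the joint characteristic function. That function is missing for the usual positive rate models. Even the CIR model \cite{cir} ceases to be affine once it is correlated with an asset of constant volatility. For a call on one such asset, Kim and Kunitomo \cite{kk} expand in the rate volatility, and Antonelli, Ramponi and Scarlatti \cite{ars} match two moments. Grzelak and Oosterlee \cite{go} replace non-affine terms by their expectations. These are approximations of fixed order. Recently Leung and Lorig \cite{ll} reduced the single-asset problem to a parabolic equation in the rate factor. They solved it for CIR and Jacobi factors when the asset volatility is a special function of the rate, and constant volatility is not among their solved cases.

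This paper gives the exact price for every strike and every correlation, for a general time-homogeneous one-factor diffusion with a deterministic shift. For the CIR model the solution reduces to one biconfluent Heun function. We then turn the solution into a finite sum, and prove that for the CIR, Black--Karasinski \cite{bk}, Dothan \cite{dothan} and a range of CKLS \cite{ckls} models the cost of accuracy $\varepsilon$ is a power of $\log(1/\varepsilon)$. By comparison, plain simulation needs of the order of $\varepsilon^{-2}$ paths, and a lattice of fixed order needs a power of $1/\varepsilon$ nodes. We know of no earlier exact solution of these correlated models, and of no earlier cost bound of this kind for them, even for one asset.

Several of our tools are borrowed. We condition on the path of the rate as in \cite{lw}. The Gamma function transform of the payoff, and the aliasing formula for its discretization, are those of \cite{hz}. Solving a diffusion problem by a Laplace transform in maturity is classical \cite{im,dl}, as are the series that we use for the resulting equation \cite{kp}. Parabolic inversion contours are analyzed in \cite{wt}, and high-precision continuation by Taylor series in \cite{vdh}. What is new is the solution of the correlated problem, together with estimates that remain uniform in the complex transform variables as the range of the rate grows.

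Throughout, trading takes place on $[0,T]$ in a frictionless market described by a filtered space $(\Omega,\mathcal F,\{\mathcal F_t\},Q)$. Here $Q$ is the risk-neutral measure and $E$ is its expectation. Prices are quoted at time $0$. The letter $A$ denotes positive constants that may change from line to line. They depend on the model and the contract, but not on the truncation parameters $J$ and $n$ introduced below.

We first review the constant rate case in a form suited to our purpose. We then derive the exact price for a stochastic rate and its finite version, apply them to the classical term structures, and finish with dividends.

\section{Spread Options}

The call spread option pays $[S_1(T)-S_2(T)-K]^+$ at time $T$. The assets follow
\begin{equation}\label{asset}
\frac{dS_i(t)}{S_i(t)}=r(t)\,dt+\sigma_i\,dW_i(t),\qquad i=1,2,
\end{equation}
where $\sigma_i>0$ and the correlation $\rho_{12}$ of $W_1,W_2$ are constants. Put $D(t)=e^{-\int_0^tr(s)ds}$ and $D=D(T)$, and suppose that the bond price $P=E[D]$ is finite. The option price is
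\[
C(K)=E[X_1-X_2-KD]^+,\qquad X_i=DS_i(T)=S_i(0)e^{\sigma_iW_i(T)-\sigma_i^2T/2}.
\]
The law of $(X_1,X_2)$ does not involve the rate. Hence, with $\nu^2=(\sigma_1^2+\sigma_2^2-2\rho_{12}\sigma_1\sigma_2)T$ assumed positive and $\Phi$ the normal distribution function,
\begin{equation}\label{marg}
C(0)=S_1(0)\Phi(d_1)-S_2(0)\Phi(d_1-\nu),\qquad d_1=\frac{\log[S_1(0)/S_2(0)]}{\nu}+\frac\nu2 .
\end{equation}
In particular, the dependence on the correlations between the rate and the assets reported in \cite{lw} does not occur at $K=0$. The call and the put differ by $S_1(0)-S_2(0)-KP$, and a put of strike $K$ is a call of strike $-K$ with the assets interchanged. So we take $K>0$ from now on.

\subsection{Constant interest rate}

The representation obtained here will be averaged over the rate in the next subsection. With $F(x_1,x_2)=\min\{(1-x_1)^+,x_2\}$, we have
\begin{equation}\label{split}
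[X_1-X_2-KD]^+=[X_1-X_2]^+-X_1F(X_2/X_1,KD/X_1).
\end{equation}
For $\re z>0$ and $0<\re a<1$, integrating first in $x_2$ gives
\begin{align*}
G(z,a)&=\int_0^\infty\!\!\int_0^\infty x_1^{z-1}x_2^{-a-1}F\,dx_2\,dx_1\\
&=\int_0^1\frac{x_1^{z-1}(1-x_1)^{1-a}}{a(1-a)}\,dx_1=\frac{\Gamma(z)\Gamma(1-a)}{a\,\Gamma(2+z-a)}.
\end{align*}
For $u=(u_1,u_2)\in\mathbb R^2$ we set
\[
z=\tfrac12+iu_1,\qquad a=\tfrac12+iu_2,\qquad p=(p_1,p_2)=(1+z-a,\,-z).
\]
By Stirling's formula,
\[
|G|\le \frac{A\,e^{-\frac\pi2(|u_1|+|u_2|-|u_1-u_2|)}}{(1+|u_2|)(1+|u_1-u_2|)^{3/2}} .
\]
This is integrable over $\mathbb R^2$. Indeed, where $u_1u_2\le0$ the integral in $u_1$ is $O((1+|u_2|)^{-3/2})$, and where $u_1u_2>0$ the exponential equals $e^{-\pi\min(|u_1|,|u_2|)}$. Mellin inversion therefore holds pointwise:
\begin{equation}\label{mellin}
X_1F(X_2/X_1,KD/X_1)=\frac1{4\pi^2}\int_{\mathbb R^2}G\,X_1^{p_1}X_2^{p_2}(KD)^a\,du .
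\end{equation}
The random factor has modulus $X_1X_2^{-1/2}(KD)^{1/2}$. Its mean is finite by the Cauchy--Schwarz inequality, so we may take expectations under the integral, for any rate process with $P<\infty$.

Let $\Sigma$ be the covariance matrix of $(\sigma_1W_1(1),\sigma_2W_2(1))$, and put
\[
\Pi(p)=E[X_1^{p_1}X_2^{p_2}]=S_1(0)^{p_1}S_2(0)^{p_2}\,e^{\frac T2(p^\top\Sigma p-p_1\sigma_1^2-p_2\sigma_2^2)} .
\]
For a constant rate we conclude that
\[
C(K)=C(0)-\frac1{4\pi^2}\int_{\mathbb R^2}G\,\Pi(p)\,(Ke^{-rT})^a\,du .
\]
This is the formula of \cite{hz}, with its contour moved across the pole that contributes Margrabe's price. The new contour involves only the powers $D^a$ with $\re a=\frac12$. This is useful for lognormal rates, under which negative powers of $D$ have infinite mean.

\subsection{Stochastic interest rate}\label{general}

We work under the following conditions.
\begin{itemize}
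\item[(C1)] The assets follow (\ref{asset}), with $W_i=\rho_{0i}W_0+\tilde W_i$. The pair $(\tilde W_1,\tilde W_2)$ is independent of the Brownian motion $W_0$ and of the rate factor $Y$.
\item[(C2)] The bond price $P$ is finite, and
\[
r(t)=\varphi(t)+R(Y_t),\qquad dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dW_0(t),\qquad Y_0=y_0 .
\]
The shift $\varphi$ is deterministic and continuous. The functions $R$, $\mu$ and $\sigma>0$ are continuous on an open interval $I$ whose endpoints $Y$ never reaches.
\end{itemize}
The shift allows the model to fit the initial yield curve. A CIR rate that can reach zero is treated in Section \ref{seccir}.

Fix a compact interval $J_0\subset I$ with $y_0$ in its interior. Let $J=[y_-,y_+]$ satisfy $J_0\subset J\subset I$, and let $\tau$ be the first time that $Y$ hits an endpoint of $J$. Define
\[
C_J=C(0)-E[X_1F(X_2/X_1,KD/X_1);\ \tau>T].
\]
The random variable in brackets lies between $0$ and $KD$. So (\ref{split}) gives
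\begin{equation}\label{exit}
0\le C_J-C(K)\le K\,E[D;\ \tau\le T],
\end{equation}
and $C_J$ decreases to $C(K)$ as $J$ increases to $I$.

We first integrate out the assets. Put
\[
\beta=(\sigma_1\rho_{01},\sigma_2\rho_{02})^\top,\quad \tilde\Sigma=\Sigma-\beta\beta^\top,\quad b=\beta^\top p,\quad q(u)=\tfrac T2(\im p)^\top\tilde\Sigma\,(\im p).
\]
Given $(W_0,Y)$, the log prices are normal with covariance $T\tilde\Sigma$. Hence
\[
E[X_1^{p_1}X_2^{p_2}\mid W_0,Y]=\Pi(p)\,e^{bW_0(T)-b^2T/2},
\]
and the modulus of this quantity is $e^{-q(u)}$ times its value at $u=0$. Introduce
\[
Z_t=\exp\Big(-a\int_0^tR(Y_s)ds+bW_0(t)-\frac{b^2t}2\Big),\qquad U_tg(y)=E_y[Z_tg(Y_t);\ t<\tau].
\]
Then (\ref{mellin}) yields
\begin{equation}\label{outer}
C_J=C(0)-\frac1{4\pi^2}\int_{\mathbb R^2}H(u)\,U_T1(y_0)\,du,\qquad H(u)=G\,\Pi(p)\big(Ke^{-\int_0^T\varphi}\big)^a .
\end{equation}
Since $\Sigma-\tilde\Sigma$ is positive semidefinite, we also have
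\begin{equation}\label{decay}
|H(u)|+|H(u)\,U_T1(y_0)|\le A\,|G|\,e^{-q(u)}.
\end{equation}

It remains to find $U_tg$. We do so for arbitrary complex $a,b$ and for $g$ bounded and continuous in the interior of $J$. Consider the equation
\begin{equation}\label{ode}
\tfrac12\sigma^2v''+(\mu+b\sigma)v'-(\lambda+aR)v=-g .
\end{equation}
Set $s_b(y)=\exp\big(-\int_{y_0}^y2(\mu+b\sigma)/\sigma^2\big)$ and $m_b=2/(\sigma^2s_b)$, and define
\[
\mathcal Kg(y)=\int_{y_-}^ys_b(x)\int_{y_-}^xm_b(x')g(x')\,dx'\,dx,\qquad \mathcal Tg=\mathcal K[(\lambda+aR)g].
\]
The function $\mathcal Kg$ solves $\frac12\sigma^2w''+(\mu+b\sigma)w'=g$ with zero initial data. Put
\begin{equation}\label{series}
h=\sum_{j\ge0}\mathcal T^jh_0,\qquad f=-\sum_{j\ge0}\mathcal T^j\mathcal Kg,\qquad h_0(y)=\int_{y_-}^y\frac{s_b(x)}{s_b(y_-)}\,dx .
\end{equation}
The $j$th terms are $O(c^j(1+|\lambda|)^j/(2j)!)$, with $c$ depending on $J,a,b$. So both sums are entire in $\lambda$. The function $f$ solves (\ref{ode}) with $f(y_-)=f'(y_-)=0$, and $h$ solves the homogeneous equation with $h(y_-)=0$, $h'(y_-)=1$. If $h(y_+)\ne0$, then
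\begin{equation}\label{v}
v(y;\lambda)=f(y)-\frac{f(y_+)}{h(y_+)}\,h(y)
\end{equation}
is the solution of (\ref{ode}) that vanishes at both endpoints.

We now locate a region where the denominator cannot vanish. Write $s=s_0$, $m=m_0$ and $R_J=\max_J|R|$, and let
\begin{equation}\label{gamma0}
\lambda=k^2,\qquad \re k\ge\gamma_0:=1+3|b|+2\sqrt{|a|R_J}.
\end{equation}
For any solution $w$ of (\ref{ode}) put
\[
\|w\|^2=\int_J|w|^2m,\qquad \mathcal E=\int_J\frac{|w'|^2}{s},\qquad \mathcal N(w)^2=\|w\|^2+\frac{\mathcal E}{|k|^2}.
\]
Since $\frac12\sigma^2w''+\mu w'=(w'/s)'/m$, multiplying (\ref{ode}) by $\bar wm$ and integrating gives
\[
k^2\|w\|^2+\mathcal E=b\int_J\sigma w'\bar w\,m-a\int_JR|w|^2m+\int_Jg\bar w\,m+\Big[\frac{\bar ww'}s\Big]_{y_-}^{y_+}.
\]
Divide by $k$ and take real parts. The left side becomes $(\re k)\,\mathcal N(w)^2$. The first two terms on the right contribute at most
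\[
\frac{|b|\sqrt{2\mathcal E}\,\|w\|+|a|R_J\|w\|^2}{|k|}\le\Big(\frac{|b|}{\sqrt2}+\frac{|a|R_J}{\re k}\Big)\mathcal N(w)^2\le\frac{\re k}2\,\mathcal N(w)^2 .
\]
Therefore
\begin{equation}\label{energy}
\tfrac12|k|(\re k)\,\mathcal N(w)^2\le\|g\|\,\|w\|+\Big|\Big[\frac{\bar ww'}s\Big]_{y_-}^{y_+}\Big| .
\end{equation}
Taking $w=h$ and $g=0$ shows that $h(y_+)\ne0$. Thus $v$ is analytic in $\lambda$ on the region (\ref{gamma0}). Taking $w=v$ gives $\mathcal N(v)\le2\|g\|/|k|$. On $J_0$ the functions $m$ and $s$ are bounded above and away from zero, so for $y\in J_0$,
\[
|v(y)|^2\le\frac1{|J_0|}\int_{J_0}|v|^2+2\int_{J_0}|v||v'|\le A|k|\,\mathcal N(v)^2 .
\]
Consequently
\begin{equation}\label{point}
|v(y;k^2)|\le A\,\|g\|\,|k|^{-1/2},\qquad y\in J_0,
\end{equation}
where $A$ does not depend on $a,b,k,g$ or $J$. The same argument applies on any other compact subinterval of $J$, with another constant.

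Next we identify $v$. By It\^o's formula and (\ref{ode}), before time $\tau$,
\[
d\big(e^{-\lambda t}Z_tv(Y_t)\big)=e^{-\lambda t}Z_t\big[-g(Y_t)\,dt+(\sigma v'+bv)(Y_t)\,dW_0\big].
\]
The stochastic integral is a martingale because $\sigma v'+bv$ is bounded on $J$. Also $v(Y_\tau)=0$, and
\[
E_y[|Z_t|;\ t<\tau]\le e^{(|a|R_J+(\im b)^2/2)t}\le e^{\gamma_0^2t}.
\]
Taking expectations and letting $t\to\infty$, we get
\begin{equation}\label{laplace}
v(y;\lambda)=\int_0^\infty e^{-\lambda t}U_tg(y)\,dt,\qquad\re\lambda>\gamma_0^2 .
\end{equation}
Fix $\gamma\ge\gamma_0$ and $t>0$. By (\ref{point}), $v/\lambda=O(|\lambda|^{-5/4})$, so
\[
\int_0^tU_{t'}g(y)\,dt'=\frac1{2\pi i}\int e^{\lambda t}\,\frac{v(y;\lambda)}{\lambda}\,d\lambda
\]
along a vertical line to the right of $\gamma^2$, with absolute convergence. The same bound makes the integrals over distant horizontal segments tend to zero. We may therefore move the line onto the parabola $\lambda=(\gamma+i\omega)^2$, $\omega\in\mathbb R$. There $e^{\lambda t}$ has Gaussian decay, and we can differentiate in $t$. As $U_tg(y)$ is right continuous in $t$, this gives
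\begin{equation}\label{U}
U_tg(y)=\frac1\pi\int_{\mathbb R}k\,e^{k^2t}\,v(y;k^2)\,d\omega,\qquad k=\gamma+i\omega .
\end{equation}

Combining (\ref{exit}), (\ref{outer}) and (\ref{U}), we obtain the exact price.

\medskip\noindent\emph{Under (C1) and (C2), for every $K>0$ and all correlations, $C(K)$ is the decreasing limit as $J\uparrow I$ of}
\begin{equation}\label{main}
C_J=C(0)-\frac1{4\pi^3}\int_{\mathbb R^2}H(u)\int_{\mathbb R}k\,e^{k^2T}\Big(f(y_0)-\frac{f(y_+)h(y_0)}{h(y_+)}\Big)d\omega\,du .
\end{equation}
\emph{Here $k=\gamma+i\omega$ with any $\gamma\ge\gamma_0$, and $f,h$ are the series (\ref{series}) with $g=1$ and $\lambda=k^2$. The difference $C_J-C(K)$ obeys (\ref{exit}).}
\medskip

The claim priced by $C_J$ differs from the spread option only when $\tau\le T$. Used as a control variate, it leaves a variance of at most $K^2E[D^2;\tau\le T]$.

Two variants follow from the same derivation. First, (\ref{point}) and (\ref{U}) show that $U_tg$ is continuous in the interior of $J$, and it is bounded. So (\ref{U}) can be iterated. If $\mu,\sigma,R$ change at finitely many dates, the Markov property replaces $U_T$ in (\ref{outer}) by the product of the operators of the successive periods. Second, a call on $S_1$ alone is obtained from
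\[
[X_1-KD]^+=X_1-\frac1{2\pi}\int_{\mathbb R}\frac{X_1^{1-a}(KD)^a}{a(1-a)}\,du_2,
\]
which leads to (\ref{main}) with one integration fewer.

\subsection{A finite formula}\label{finite}

We now assume that the correlation matrix of $(W_0,W_1,W_2)$ is nonsingular. Then $q$ is a positive definite quadratic form. Let $n$ be a positive integer.

Consider the outer integral first. The function $H(u)U_T1(y_0)$ equals $\int e^{iu\cdot x}\Psi(x)\,dx$, where
\[
\Psi(x)=e^{(x_1+x_2)/2}\,E\big[X_1F(e^{x_1}X_2/X_1,\,e^{-x_2}KD/X_1);\ \tau>T\big].
\]
We have $F(x_1,x_2)\le x_1^{-\epsilon_1}x_2^{\epsilon_2}$ for $\epsilon_1,\epsilon_2\in\{\frac14,\frac34\}$. The corresponding moments are finite by H\"older's inequality, and so $0\le\Psi(x)\le Ae^{-(|x_1|+|x_2|)/4}$. Together with (\ref{decay}), this justifies Poisson summation:
\[
\frac1{4\pi^2n^2}\sum_{u\in n^{-1}\mathbb Z^2}H(u)\,U_T1(y_0)=\sum_{j\in\mathbb Z^2}\Psi(2\pi nj)=C(0)-C_J+O(e^{-\pi n/2}).
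\]
Keep only the nodes in
\[
\mathcal U_n=\{u\in n^{-1}\mathbb Z^2:\ q(u)\le2n\}.
\]
By (\ref{decay}), the others contribute at most $Ae^{-n}n^{-2}\sum e^{-q/2}\le Ae^{-n}$. There are $O(n^3)$ nodes in $\mathcal U_n$, and on them $|a|+|b|=O(\sqrt n)$.

For the inner integral, choose one number $\gamma$ with
\begin{equation}\label{gamma}
\gamma\ge2\max_{u\in\mathcal U_n}\gamma_0,\qquad \gamma^2T\ge2n+\log^+\!\int_Jm .
\end{equation}
We use the following fact \cite[Theorem 5.1]{tw}. Suppose that a function is analytic in the strip $|\im\omega|<d$, tends to zero uniformly at infinity there, and has $L^1$ norm at most $M$ on each horizontal line. Then the trapezoidal rule of step $\Delta$ on $\mathbb R$ has error at most $2M/(e^{2\pi d/\Delta}-1)$.

By (\ref{point}), this applies to (\ref{U}) with $t=T$, $g=1$, $d=\gamma/2$ and $M=A\|1\|\gamma^{1/2}e^{9\gamma^2T/4}$. Take $\Delta=1/(\gamma T)$. Then $2\pi d/\Delta=\pi\gamma^2T$, and $\pi-\frac94>\frac12$, so the error is at most $A\|1\|e^{-\gamma^2T/2}$. For $|\omega|>2\gamma$ we have $\gamma^2-\omega^2\le-\gamma^2-\omega^2/2$, so these nodes contribute at most $A\|1\|e^{-\gamma^2T}$. By (\ref{gamma}) both errors are at most $Ae^{-n}$. Finally, $n^{-2}\sum|H(u)|\le A$ by (\ref{decay}). We have proved the following.

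\medskip\noindent\emph{Assume (C1), (C2) and a nonsingular correlation matrix. With $\gamma$ as in (\ref{gamma}) and $k_l=\gamma+il/(\gamma T)$, put}
\begin{equation}\label{sum}
C_{J,n}=C(0)-\frac1{4\pi^3n^2\gamma T}\sum_{u\in\mathcal U_n}H(u)\sum_{|l|\le2\gamma^2T}k_l\,e^{k_l^2T}\,v(y_0;k_l^2).
\end{equation}
\emph{Then, with $A$ independent of $J$ and $n$,}
\begin{equation}\label{error}
|C(K)-C_{J,n}|\le K\,E[D;\ \tau\le T]+Ae^{-n}.
\end{equation}

The values of $v$ need not be exact. Since $(\gamma T)^{-1}\sum_l|k_le^{k_l^2T}|\le A\gamma e^{\gamma^2T}$, the bound (\ref{error}) remains valid if each is computed within
\begin{equation}\label{tol}
\gamma^{-1}e^{-3\gamma^2T/2}.
\end{equation}

\subsection{Classical term structures}

To bound the cost of (\ref{sum}), we let $J$ grow with $n$. We count arithmetic operations and evaluations of elementary functions, $\Gamma$ and $\Phi$, and we regard $\int_0^T\varphi$ as given. We write $\poly$ for any positive quantity bounded by a fixed polynomial in $n$. Consider the following condition.
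\begin{itemize}
\item[(C3)] For large $n$ there are intervals $J_n\supset J_0$ with $E[D;\tau\le T]\le Ae^{-n}$, and numbers $L_n=\poly$ with $|J_n|\le L_n$. The functions $\mu,\sigma,1/\sigma,R$ are analytic and bounded by $L_n$ within complex distance $1/L_n$ of $J_n$. Their first $N$ Taylor coefficients at a point can be computed at a cost polynomial in $N$.
\end{itemize}
Under (C3), the functions $s^{\pm1}$ and $m^{\pm1}$ are bounded by $e^{\poly}$ on $J_n$. So we can take $\gamma=\poly$, and (\ref{sum}) has $\poly$ terms. We must show that each can be computed within (\ref{tol}).

For constant $g$, write (\ref{ode}) as a first-order linear system for $(v,v',g)$. There is $\Lambda=\poly$, with $\Lambda\ge1/|J_0|$, such that the matrix of this system is analytic and has norm at most $\Lambda$ on every disc of radius $1/\Lambda$ centered in $J_n$. Cut $J_n$ into $\ell=\poly$ pieces of length at most $1/(2\Lambda)$, with $y_0$ as a division point.

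On each disc the fundamental matrix has norm at most $e$, by Gronwall's inequality. Its Taylor polynomial of degree $N$ therefore has error at most $e2^{-N}$ on the corresponding piece. The coefficients of this polynomial follow from the system by recursion, at a cost polynomial in $N$. Multiplying over the pieces, we find that $f,h,h'$ are bounded by $e^{\ell}$ and are computed within $\ell(2e)^{\ell}2^{-N}$.

We also need a lower bound for the denominator of (\ref{v}). Since $h'(y_-)=1$ and $|h''|\le e\Lambda$ on the first disc, we have $|h(y)|\ge(y-y_-)/2$ for $y-y_-\le1/(e\Lambda)$. Hence $\|h\|^2\ge e^{-\poly}$. Now (\ref{energy}) gives
\begin{equation}\label{lower}
|h(y_+)|\ge\frac{s(y_+)\,\|h\|^2}{2\,|h'(y_+)|},
\end{equation}
which is at least $e^{-\poly}$. So some $N=\poly$ achieves (\ref{tol}).

We next check (C3) for specific models. Suppose that $R\ge0$, and that a smooth $\psi>0$ satisfies
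\begin{equation}\label{lyap}
\tfrac12\sigma^2\psi''+\mu\psi'\le(A+R)\psi .
\end{equation}
Then $e^{-At-\int_0^tR}\psi(Y_t)$, stopped at $\tau$, is a supermartingale. It follows that
\begin{equation}\label{lyap2}
E[D;\ \tau\le T,\ Y_\tau=y_\pm]\le A/\psi(y_\pm).
\end{equation}

Let first $dY=(c-\kappa Y)dt+\xi\,dW_0$ with $\kappa\ge0$. The maximum of $|Y|$ on $[0,T]$ has Gaussian tails. For the Vasicek model \cite{vas}, $R(y)=y$ and $E[D^2]<\infty$. The Cauchy--Schwarz inequality then shows that $J_n=[-A\sqrt n,A\sqrt n]$ will do.

For the Black--Karasinski and Dothan models, $R(y)=e^y$. We keep the same lower endpoint. An upper endpoint of order $\sqrt n$ would make $R_J$ too large, so we use the discount factor instead. The function $\psi=\exp(2e^{y/2}/\xi)$ satisfies
\[
\frac{\frac12\xi^2\psi''+\mu\psi'}{\psi}=\frac{e^y}2+e^{y/2}\Big(\frac\xi4+\frac{c-\kappa y}\xi\Big)\le A+e^y .
\]
By (\ref{lyap2}) we can take $y_+=2\log n+A$. Then $R=O(n^2)$ within complex distance $1$ of $J_n$, and (C3) holds.

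For the CKLS model, $R(y)=y$ and $dY=\kappa(\theta-Y)dt+\xi Y^\zeta dW_0$, with $\kappa,\theta,\xi>0$. Let $\frac12<\zeta<\frac32$, and take
\[
\psi_+=\exp\Big(\frac{(1+y)^{3/2-\zeta}}\xi\Big),\qquad \psi_-=\exp\Big(\frac{\kappa\theta\,y^{1-2\zeta}}{\xi^2(2\zeta-1)}\Big).
\]
For $\psi_+$, the left side of (\ref{lyap}) divided by $\psi$ is at most $\kappa\theta/\xi+y/2$. For $\psi_-$ it equals
\[
-\frac{\kappa^2\theta^2}{2\xi^2}\,y^{-2\zeta}+\frac{\kappa^2\theta}{\xi^2}\,y^{1-2\zeta}+\frac{\zeta\kappa\theta}y,
\]
which is bounded above because $2\zeta>1$. So we can take $y_-=n^{-1/(2\zeta-1)}/A$ and $y_+=An^{1/(3/2-\zeta)}$. The coefficients are analytic and polynomially bounded within distance $y_-/2$ of $J_n$, and (C3) holds again.

Choosing $n=\log(1/\varepsilon)+O(1)$, we arrive at the following conclusion.

\medskip\noindent\emph{Under (C1)--(C3), with a nonsingular correlation matrix, formula (\ref{sum}) gives $C(K)$ within $\varepsilon$ in a number of operations polynomial in $\log(1/\varepsilon)$. This applies to the Vasicek, Black--Karasinski and Dothan models, and to the CKLS models with exponent in $(\frac12,\frac32)$.}

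\subsection{The CIR term structure}\label{seccir}

Let $R(y)=y$ and
\[
dY=\kappa(\theta-Y)\,dt+\xi\sqrt Y\,dW_0,\qquad \kappa,\theta,\xi,y_0>0 .
\]
Put $\delta=4\kappa\theta/\xi^2$. We allow $\delta<2$, in which case $Y$ reaches zero. We take $J=[0,y_+]$ and let $\tau$ be the hitting time of $y_+$ alone.

In the variable $x=2\sqrt y/\xi$, with $\alpha=a\xi^2/4$ and $g$ constant, equation (\ref{ode}) becomes
\begin{equation}\label{heun}
xv_{xx}+(\delta-1+2bx-\kappa x^2)v_x-2(\lambda x+\alpha x^3)v=-2gx .
\end{equation}
Let $x_0,x_+$ correspond to $y_0,y_+$. A series $\sum_{j\ge0}c_jx^j$ with $c_1=0$ solves (\ref{heun}) if, for $j\ge1$,
\begin{equation}\label{rec}
(j+1)(j+\delta-1)c_{j+1}=-2bjc_j+[\kappa(j-1)+2\lambda]c_{j-1}+2\alpha c_{j-3}-2g\,1_{\{j=1\}},
\end{equation}
where coefficients of negative index are zero. In place of (\ref{series}), we now let $h$ be the series with $c_0=1$, $g=0$, and $f$ the series with $c_0=0$, $g=1$. Put $\varpi=\sqrt{\kappa^2+8\alpha}$. Removing the factor $\exp\{(\kappa-\varpi)(x^2/4+bx/\varpi)\}$ from $h$ cancels the terms in $x^2v$ and $x^3v$. What remains is the biconfluent Heun equation \cite{ron}, so $h$ is a biconfluent Heun function up to this factor.

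To bound the coefficients, let $\varrho\ge1$ and $d_j=|c_j|\varrho^j$, and put
\[
B=A\big(|b|\varrho+|\lambda|^{1/2}\varrho+(1+|a|^{1/2})\varrho^2\big)
\]
with $A$ large. Then $d_0,d_1,d_2\le B^2$. Since $(j+1)(j+\delta-1)\ge\min(1,\delta)j^2$, the recursion gives
\[
d_{j+1}\le\Big(\frac Bj+\frac{B^2}{j^2}\Big)\max_{i\le j}d_i,\qquad j\ge2 .
\]
The factor is less than $1$ for $j>2B$, and at most $(2B/j)^2$ otherwise. As $\prod_{j\le2B}(2B/j)\le e^{2B}$, we obtain
\begin{equation}\label{coef}
|c_j|\le B^2e^{4B}\varrho^{-j}\le e^{6B}\varrho^{-j}.
\end{equation}
Thus $f$ and $h$ are entire in $x$ and in $\lambda$.

Two steps of Section \ref{general} have to be checked at the origin. Because $c_1=0$, both functions have a continuous derivative in $y$ on $J$, and a second derivative that is $O(y^{-1/2})$. The first step is It\^o's formula. We apply it to $v(Y+\epsilon)$ and let $\epsilon\downarrow0$. The term $Yv''(Y+\epsilon)$ is bounded by a multiple of $\sqrt Y$, so dominated convergence gives the formula with $yv''(y)$ read as $0$ at $y=0$. With this reading (\ref{ode}) holds at $0$ by continuity.

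The second step is the integration by parts. Up to constant factors,
\[
m(y)=y^{\delta/2-1}e^{-2\kappa y/\xi^2},\qquad 1/s(y)=y^{\delta/2}e^{-2\kappa y/\xi^2}.
\]
So $\int_Jm\le A$, and the boundary term at $0$ in (\ref{energy}) vanishes. Formulas (\ref{main}), (\ref{error}) and (\ref{lower}) therefore hold with the present $f$ and $h$.

Here we can also remove the barrier explicitly. Since $Y\ge0$ and $\re a>0$, we have $E|Z_t|\le e^{(\im b)^2t/2}$. Let $\re\lambda>|b|^2/2$. It\^o's formula, started at the origin, gives
\[
1=h(0)=h(x_+)\,E_0[e^{-\lambda\tau}Z_\tau;\ \tau<\infty].
\]
As $x_+$ is arbitrary, $h$ has no positive zero, and (\ref{laplace}) holds for these $\lambda$. With $\chi(x)=x^{\delta-1}e^{2bx-\kappa x^2/2}$, equation (\ref{heun}) for $g=1$ reads
\[
\big(\chi h^2(v/h)_x\big)_x=-2\chi h .
\]
The quantity $\chi h^2(v/h)_x$ vanishes at $0$, and $v$ vanishes at $x_+$. Integrate twice and let $x_+\to\infty$, using dominated convergence in (\ref{laplace}). The result is
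\begin{equation}\label{V}
V(\lambda):=\int_0^\infty e^{-\lambda t}E[Z_t]\,dt=2h(x_0)\int_{x_0}^\infty\frac{\int_0^x\chi(x')h(x')\,dx'}{\chi(x)h(x)^2}\,dx,
\end{equation}
where the outer integral is understood as an improper one.

Moreover $E[Z_t]=1-a\int_0^tE[Z_sY_s]ds$, and $|E[Z_sY_s]|\le Ae^{|b|^2s/2}$ by the Cauchy--Schwarz inequality. Plancherel's theorem shows that $\lambda V(\lambda)-1$ is square integrable on each line $\re\lambda=\lambda_0>|b|^2/2$. Hence $V(\lambda)-1/\lambda$ is integrable there, and the Laplace transform can be inverted on that line. The derivation of (\ref{outer}) applies equally without a barrier, which gives (\ref{circlosed}) below.

Finally we count operations. The function $\psi=e^{2\kappa y/\xi^2}=e^{\kappa x^2/2}$ satisfies (\ref{lyap}). Choose $J_0$ inside $\{x\le x_0+1\}$, and take
\[
x_+=x_0+1+\sqrt{2n/\kappa}.
\]
Then $E[D;\tau\le T]\le Ae^{-n}$ and $R_J=O(n)$. Let $\gamma$ be the least number that is at least $n^{3/4}$ and satisfies (\ref{gamma}). It is of exact order $n^{3/4}$.

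With $\varrho=2x_+$ we have $B=O(n^{5/4})$ at every node of (\ref{sum}). By (\ref{coef}), the functions $f,h,h_x$ are bounded by $e^{O(n^{5/4})}$ on $[0,x_+]$. Cutting the series for $f$ and $h$ at degree $N$ causes an error of at most $e^{O(n^{5/4})}2^{-N}$. Since $h(0)=1$, we have $|h|\ge\frac12$ on an interval of length $e^{-O(n^{5/4})}$ starting at $0$. So $\|h\|^2\ge e^{-O(n^{5/4})}$, and (\ref{lower}) gives $|h(x_+)|\ge e^{-O(n^{5/4})}$.

Take $N=\lceil3\gamma^2T\rceil$. For large $n$ the error in $v$ is at most $e^{O(n^{5/4})-2\gamma^2T}$. This is below (\ref{tol}), because $\gamma^2\ge n^{3/2}$. There are $O(n^3)$ outer nodes and $O(n^{3/2})$ inner nodes, and each pair requires $O(n^{3/2})$ steps of (\ref{rec}). We collect these results as follows.

\medskip\noindent\emph{Assume (C1) and a shifted CIR rate with any $\kappa,\theta,\xi,y_0>0$. For every $K>0$ and all correlations,}
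\begin{equation}\label{circlosed}
C(K)=C(0)-\frac1{4\pi^2}\int_{\mathbb R^2}H(u)\Big\{1+\frac1{2\pi i}\int_{\re\lambda=\lambda_0}e^{\lambda T}\Big(V(\lambda)-\frac1\lambda\Big)d\lambda\Big\}du,
\end{equation}
\emph{where $\lambda_0>|b|^2/2$ and $V$ is given by (\ref{V}). If the correlation matrix is nonsingular, then for large $n$ the sum (\ref{sum}), with $f$ and $h$ computed from $\lceil3\gamma^2T\rceil$ steps of (\ref{rec}), has error at most $Ae^{-n}$. Accuracy $\varepsilon$ thus costs $O(\log^6(1/\varepsilon))$ operations.}

\subsection{When the assets pay dividends}

Constant dividend yields only rescale $S_1(0)$ and $S_2(0)$. Known cash dividends are harder, and were left to numerical methods in \cite{lw}. In the model used there, (\ref{asset}) describes the gains processes, and the discounted payoff is
\[
\Big[X_1-X_2-\sum_{j=1}^dc_jD(t_j)\Big]^+,\qquad 0<t_1<\dots<t_d\le T .
\]
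Here $c_j$ is the first asset's dividend minus the second's at date $t_j$, with $K$ added at date $T$. Suppose that all $c_j$ are positive. The case in which all are negative follows by parity. Assume (C1), (C2) and a nonsingular correlation matrix.

By Dirichlet's integral, the Mellin transform of $(1-x_0-\dots-x_d)^+$ is
\[
G_d=\frac{\Gamma(z_0)\cdots\Gamma(z_d)}{\Gamma(2+z_0+\dots+z_d)},\qquad z_j=\tfrac12+iu_j,
\]
as in \cite{hz}. Put $p=(1+\sum_jz_j,\,-z_0)$, $b=\beta^\top p$ and $a_i=-\sum_{j\ge i}z_j$ for $1\le i\le d$. Write $U^{a}_t$ for the operator (\ref{U}) with parameters $a$ and $b$.

On the event $\tau>t_d$, every $D(t_j)$ is bounded above and away from zero. Conditioning on $(W_0,Y)$ and using the Markov property, we find
\begin{align*}
M_J(u)&:=E\Big[X_1^{p_1}X_2^{p_2}\prod_{j=1}^d(c_jD(t_j))^{-z_j};\ \tau>t_d\Big]\\
&=\Pi(p)\prod_{j=1}^d\big(c_je^{-\int_0^{t_j}\varphi}\big)^{-z_j}\ \big(U^{a_1}_{t_1}U^{a_2}_{t_2-t_1}\cdots U^{a_d}_{t_d-t_{d-1}}1\big)(y_0).
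\end{align*}
As in (\ref{decay}), $M_J$ has Gaussian decay in $\sum_ju_j$. By Stirling's formula, $|G_d|$ is at most a polynomial times $e^{-\frac\pi2(\sum_j|u_j|-|\sum_ju_j|)}$. So $G_dM_J$ is integrable. It is the Fourier transform of the continuous integrable function
\[
x\mapsto e^{\frac12\sum_jx_j}\,E\Big[\Big(X_1-e^{x_0}X_2-\sum_{j=1}^de^{x_j}c_jD(t_j)\Big)^+;\ \tau>t_d\Big].
\]
We invert at $x=0$ and let $J$ increase. By monotone convergence, \emph{the price with cash dividends is}
\[
\lim_{J\uparrow I}\ \frac1{(2\pi)^{d+1}}\int_{\mathbb R^{d+1}}G_d\,M_J(u)\,du .
\]

\section{Conclusion}

We have extended the valuation of exchange options under a one-factor short rate to spread options of arbitrary strike. The price is Margrabe's value minus an explicit integral, and the rate model enters only through two convergent series. In the correlated CIR model these come from a single recursion, for all parameter values. For CIR and several other classical non-Gaussian models, the cost of a price grows only polynomially with the number of correct digits.

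Some limits should be noted. The exact formula allows time dependence through a shift and through coefficients that change at finitely many dates, while the cost bounds are proved for the shift alone and require a nonsingular correlation matrix. The sum (\ref{sum}) contains large terms that cancel, so an implementation would need extended precision. We have not tested it numerically or optimized the exponent $6$. Net cash dividends of mixed sign are not covered.

\end{document}
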